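\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
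\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\NSym}{NSym}
\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator*{\colim}{colim}

\title{$p$-polar spaces and the homotopy type of $\Omega^n\Sigma^nX$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Bauer, we define $p$-polar spaces. They lie between spaces and connective spectra, and their cochains carry a $p$-ary multiplication which is coherently commutative and satisfies an interchange law, but need not be associative. We prove that every $p$-polar space has a suspension which is an honest space, and that the $p$-completed suspension of a connected space $X$ of finite type is a functor of its underlying $p$-polar space. Hence so is the $p$-completion of $\Omega^n\Sigma^nX$, as an $n$-fold loop space, for all $n\geq 1$ and all primes. The proof constructs a map from the $E_\infty$ operad to the operadic suspension of the level operad, using a noncommutative Artin--Hasse series. The same series shows that the Hopf algebra $H^*(\Omega\Sigma X;\F_p)$ is a functor of the graded $p$-polar algebra $H^*(X;\F_p)$.
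\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graded $p$-polar algebra, in the sense of Bauer \cite{Ba}, is what remains of a graded commutative algebra when one remembers only the products of $p$ elements of equal degree. Bauer proved that for $n\geq 2$, the Hopf algebra $H^*(\Omega^n\Sigma^nX;\F_p)$ is a functor of this remnant of $H^*(X;\F_p)$. He also observed that the stable summands $P_1,\dots,P_{p-1}$ of the $p$-completion of $\CP^\infty$ have $p$-polar cohomology, although only the last is a suspension spectrum. This led him to ask for a notion of $p$-polar space intermediate between spaces and connective spectra \cite[\S2]{Ba}.

In this paper, we supply such a notion and prove that it controls the iterated loop spaces themselves. By Mandell's theorem \cite{Ma}, the $p$-adic homotopy type of a nilpotent space $X$ of finite type is determined by the $E_\infty$ algebra of its cochains. Our main result says that to recover $\Sigma X$, one may discard the associativity of this algebra and, for odd $p$, the binary product as well.

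Throughout, $p$ is any prime and $k=\overline{\F}_p$. A space has \emph{finite type} if its mod-$p$ homology is finite in each degree, and $\cS$ is the $\infty$-category of pointed connected spaces of finite type. We write $C^*(X)$ for the reduced cochains with coefficients in $k$. Operads have nothing in arity $0$, so algebras are nonunital, and tensor products of operads are taken aritywise. We fix a cofibrant $E_\infty$ operad $\cE$ over $\F_p$ and let $\Alg$ be the $\infty$-category of $\cE$-algebras over $k$. For $p=2$, read $\mathrm{Sq}^s$ for $P^s$.

\begin{defn}
Let $\cL$ be the operad of sets with
\[
\cL(n)=\{(w_1,\dots,w_n)\mid w_i\in p^{\Z},\ w_1+\cdots+w_n=1\}
\]
and $w\circ_i v=(w_1,\dots,w_{i-1},w_iv_1,\dots,w_iv_m,w_{i+1},\dots,w_n)$. A \emph{homotopy $p$-polar algebra} is a cochain complex over $k$ with an action of $\cE\otimes\F_p[\cL]$. We write $\Pol$ for the $\infty$-category obtained from these by inverting quasi-isomorphisms, and $\pol\colon\Alg\to\Pol$ for restriction along the map from $\cL$ to the commutative operad.
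\end{defn}

The set $\cL(n)$ lists the ways of multiplying $n$ elements of positive degree in a graded $p$-polar algebra: $w_i$ is the degree of the $i$th factor divided by the degree of the product. The operad is generated by its unique element $\mu$ of arity $p$. For $p=2$, it is the \emph{level operad} of Chataur and Livernet \cite{CL}, which describes commutative products satisfying $(ab)(cd)=(ac)(bd)$. For odd $p$, it appears in work of Ikonicoff \cite{Ik}.

The operation $\mu$ suffices to define Steenrod operations on the cohomology of a homotopy $p$-polar algebra. We can therefore imitate Mandell's description of $p$-complete spaces (Thm.~\ref{thm:mandell}).

\begin{defn}
The $\infty$-category $\cP$ of \emph{$p$-polar spaces} is the opposite of the full subcategory of $\Pol$ on those $A$ for which $H^i(A)=0$ for $i\leq0$, every $H^i(A)$ is finite-dimensional, and $P^0$ is bijective on $H^*(A)$. We write $C^*(Q)$ for the algebra corresponding to $Q\in\cP$, and $H^*(Q;\F_p)$ for the fixed points of $P^0$ in its cohomology.
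\end{defn}

Every $X\in\cS$ has an underlying $p$-polar space $\pol X$, with $C^*(\pol X)=\pol C^*(X)$.

\begin{thm}\label{thm:main}
There is a functor $\tilde\Sigma$ from $p$-polar spaces to simply connected $p$-complete spaces such that the following diagram commutes up to natural equivalence:
\[
\begin{tikzcd}[column sep=large]
\cS \ar[r,"(\Sigma-)^\wedge_p"] \ar[dr,swap,"\pol"] & \cS\\
& \cP. \ar[u,swap,"\tilde\Sigma"]
\end{tikzcd}
\]
For $Q\in\cP$, the cohomology $H^*(Q;\F_p)$ is a graded $p$-polar algebra, and there is a natural isomorphism $\tilde H^*(\tilde\Sigma Q;\F_p)\cong\Sigma H^*(Q;\F_p)$ compatible with Steenrod operations.
\end{thm}

There is no hypothesis on the fundamental group. In particular, every morphism $C^*(Y)\to C^*(X)$ in $\Pol$ is realized by a map $(\Sigma X)^\wedge_p\to(\Sigma Y)^\wedge_p$.

\begin{corollary}\label{cor:loops}
For $n\geq1$, the functor $X\mapsto(\Omega^n\Sigma^nX)^\wedge_p$ from $\cS$ to $n$-fold loop spaces factors through $\cP$. So does $X\mapsto\Map_*(X,\Omega Y)$, for every pointed $p$-complete space $Y$.
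\end{corollary}

\begin{proof}
Since $\Sigma^nX$ is $n$-connected, we have
\[
(\Omega^n\Sigma^nX)^\wedge_p\simeq\Omega^n\bigl((\Sigma^nX)^\wedge_p\bigr)\simeq\Omega^n\bigl((\Sigma^{n-1}\tilde\Sigma\pol X)^\wedge_p\bigr).
\]
The second functor is $\Map_*(\tilde\Sigma\pol X,Y)$.
\end{proof}

The main ingredient is a statement about operads. Let $\Lambda$ be the endomorphism operad of the complex $\F_p[-1]$, which is one-dimensional and lies in cohomological degree $1$. Tensoring with $\Lambda$ is operadic suspension.

\begin{thm}\label{thm:operad}
There is a map of operads $\theta\colon\cE\to\F_p[\cL]\otimes\Lambda$ whose composite $\bar\theta\colon\cE\to\Lambda$ with the projection makes $k[-1]$ into an algebra equivalent to $C^*(S^1)$.
\end{thm}

The map $\cE\to\Lambda$ given by the cochains of the circle is known as the suspension morphism \cite{BF,AK}. Heuts and Land \cite{HL} showed that suspending a space trivializes the $E_1$ structure on its cochains. Thm.~\ref{thm:operad} is complementary: it identifies a small structure from which the surviving $E_\infty$ structure can be computed. The insight that the Adem and Cartan relations need only the level operad is due to Chataur and Livernet \cite{CL}. Our result says that after one suspension, the same holds for the entire $p$-adic homotopy type.

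Setting $\Sigma^\infty Q=(\Sigma^{-1}\Sigma^\infty\tilde\Sigma Q)^\wedge_p$, we obtain functors
\[
\cS\xrightarrow{\ \pol\ }\cP\xrightarrow{\ \Sigma^\infty\ }\{\text{$p$-complete connective spectra}\}
\]
whose composite is the $p$-completed suspension spectrum. The second functor forgets the $p$-fold product. The next theorem shows that Bauer's examples are $p$-polar spaces, and that the first functor also forgets information, even for $p=2$.

\begin{thm}\label{thm:examples}
\begin{enumerate}
\item Each summand $P_i$ of $(\Sigma^\infty\CP^\infty)^\wedge_p$ is the suspension spectrum of a $p$-polar space.
\item Let $W\in\cS$ be simply connected. Let $f\colon S^m\to W$ be a Whitehead product $[a,b]$ if $p$ is odd, or a triple Whitehead product $[[a,b],c]$ if $p=2$. Then $\pol(W\cup_fe^{m+1})\simeq\pol(W\vee S^{m+1})$.
\end{enumerate}
\end{thm}

Further $p$-polar spaces come from commutative algebra, and their suspensions realize many modules over the Steenrod algebra (Cor.~\ref{cor:realization}).

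We conclude by returning to cohomology. Kuhn \cite{Ku} proved that the Hopf algebra $H^*(\Omega\Sigma X;\F_p)$ is determined up to isomorphism by the $p$th power map of $H^*(X;\F_p)$, and Bauer showed that this dependence cannot be made functorial. Bauer's functorial theorem uses Dieudonn\'e theory and does not cover single loop spaces. We prove the missing case.

\begin{thm}\label{thm:hopf}
The functor $X\mapsto H^*(\Omega\Sigma X;\F_p)$ from $\cS$ to Hopf algebras factors through the functor which assigns to $X$ the graded $p$-polar algebra $\tilde H^*(X;\F_p)$.
\end{thm}

\subsection{Outline of the paper}
Section~\ref{sec:algebras} contains the basic properties of homotopy $p$-polar algebras and the results we need from \cite{Ma}. In Section~\ref{sec:artinhasse}, we construct noncommutative Artin--Hasse series and, from one of them, a graded analog of the circle. This is used in Section~\ref{sec:suspension} to prove Thms.~\ref{thm:operad} and~\ref{thm:main}. Section~\ref{sec:examples} treats examples, including Thm.~\ref{thm:examples}, and Section~\ref{sec:hopf} contains the proof of Thm.~\ref{thm:hopf}.

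\section{Homotopy \texorpdfstring{$p$}{p}-polar algebras}\label{sec:algebras}

We begin with the combinatorics of $\cL$.

\begin{lemma}\label{lemma:L}
If $w\in\cL(n)$ and $n\geq2$, then the number of smallest entries of $w$ is divisible by $p$. The operad $\cL$ is generated by $\mu=(1/p,\dots,1/p)$. The set $\cL(n)$ is finite, and it is empty unless $n\equiv1\pmod{p-1}$.
\end{lemma}

\begin{proof}
Let $p^{-a}$ be the smallest entry, so $a\geq1$. Multiplying $\sum w_i=1$ by $p^a$ and reducing modulo $p$ gives the first claim. Hence $w$ is, up to permutation, of the form $w'\circ_i\mu$ with $w'\in\cL(n-p+1)$. The other claims follow by induction.
\end{proof}

For a complex $A$, write $D_nA=\cE(n)\otimes_{\Sigma_n}A^{\otimes n}$. If $A$ is a homotopy $p$-polar algebra, then $\mu$ defines a map $D_pA\to A$. It induces a $p$-fold product on $H^*(A)$, again denoted $\mu$, and operations $P^s$ and (for odd $p$) $\beta P^s$ for $s\in\Z$, as in \cite{May}.

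\begin{lemma}\label{lemma:cohomology}
Let $A$ be a homotopy $p$-polar algebra.
\begin{enumerate}
\item The operations $P^s$ are additive and Frobenius-semilinear, and
\[
P^s\mu(a_1,\dots,a_p)=\sum_{s_1+\cdots+s_p=s}\mu(P^{s_1}a_1,\dots,P^{s_p}a_p).
\]
\item Any graded subgroup of $H^{>0}(A)$ closed under $\mu$ is a graded $p$-polar $\F_p$-algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\mu(\mu,\dots,\mu)=(p^{-2},\dots,p^{-2})$ is fixed by $\Sigma_{p^2}$. It therefore defines a map $D_{p^2}A\to A$, through which $D_pD_pA\to D_pA\to A$ factors. Each identity in (1) is the image of an identity in $H^*(D_pA)$ or $H^*(D_{p^2}A)$. These identities hold because they hold in the free $\cE$-algebra on the complex $A$.

For (2), we use the criterion of \cite[\S2]{Ba}. It says that a positively graded module with graded symmetric $p$-fold products in each degree is $p$-polar if and only if
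\[
\mu(\mu(x_1,\dots,x_p),\mu(x_{p+1},\dots,x_{2p}),y_3,\dots,y_p)
\]
is graded symmetric in the $x_i$. We call this the \emph{interchange law}. Now $H^*(A)$ is an algebra over $H^0(\cE\otimes\F_p[\cL])=\F_p[\cL]$, and the displayed operation is the tuple with $2p$ entries $p^{-2}$ followed by $p-2$ entries $p^{-1}$. This tuple is fixed by $\Sigma_{2p}$.
\end{proof}

A bijective Frobenius-semilinear endomorphism of a finite-dimensional $k$-vector space has a basis of fixed vectors. Thus $H^*(C^*(Q))=H^*(Q;\F_p)\otimes_{\F_p}k$ for every $Q\in\cP$.

We need the following results of Mandell, translated from augmented to nonunital algebras. They are contained in \cite[\S\S5--6]{Ma} and in the Main Theorem and the Characterization Theorem of that paper. See also \cite{BB} for an $\infty$-categorical treatment.

\begin{thm}[Mandell]\label{thm:mandell}
\begin{enumerate}
\item For $m\geq1$, the algebra $C^*(K(\F_p,m))$ is the cofiber in $\Alg$ of the endomorphism $\iota\mapsto\iota-P^0\iota$ of the free algebra on a class $\iota$ of degree $m$.
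\item If $F\to E\to B$ is a fiber sequence in $\cS$ with $B$ simply connected, then $C^*(F)$ is the cofiber in $\Alg$ of $C^*(B)\to C^*(E)$.
\item The functor $C^*$ is an anti-equivalence from the simply connected $p$-complete spaces in $\cS$ to the full subcategory of $\Alg$ on those algebras whose cohomology vanishes in degrees $\leq1$, is finite-dimensional in each degree, and is spanned by fixed points of $P^0$.
\end{enumerate}
\end{thm}

Part (3) does not apply to the circle, so we treat it separately.

\begin{lemma}\label{lemma:circle}
Let $S\in\Alg$ have one-dimensional cohomology, spanned by a class $x$ of degree $1$ with $P^0x=x$. Then $S\simeq C^*(S^1)$.
\end{lemma}

\begin{proof}
By Thm.~\ref{thm:mandell}(1), the space $\Map_{\Alg}(C^*(K(\F_p,m)),S)$ is the fiber of the self-map $1-P^0$ of a space with homotopy groups $\pi_i=H^{m-i}(S)$. Since $P^0$ commutes with suspension, this self-map induces $1-P^0$ on each homotopy group.

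Taking $m=1$, we obtain a map $C^*(K(\Z/p,1))\to S$ which sends the fundamental class to $x$. For $m=2$, the space is a $K(k,1)$, and the self-map induces the surjection $\lambda\mapsto\lambda-\lambda^p$ on $\pi_1$. Hence the fiber is connected, and every map $C^*(K(\F_p,2))\to S$ is null. Applying Thm.~\ref{thm:mandell}(2) to the fiber sequences
\[
K(\Z/p^{a+1},1)\to K(\Z/p^a,1)\to K(\F_p,2),
\]
we can extend our map successively over all $C^*(K(\Z/p^a,1))$. The colimit of these algebras is $C^*(S^1)$, and the resulting map $C^*(S^1)\to S$ is an isomorphism in cohomology.
\end{proof}

\section{Noncommutative Artin--Hasse series}\label{sec:artinhasse}

In this section the ground field is $\F_p$. Our objects carry an auxiliary grading, called \emph{weight}, which does not contribute signs. The constructions are modeled on the noncommutative Witt vectors of Goerss, Lannes and Morel \cite{GLM} and on the theory of curves in Hopf algebras, for which see \cite{Ha}.

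Let $\NSym$ be the free associative unital algebra on generators $Z_n$ of weight $n\geq1$. It is a Hopf algebra with $\Delta Z_n=\sum_{a+b=n}Z_a\otimes Z_b$, where $Z_0=1$. Its graded dual is the ring $\QSym\subset\F_p[[t_1,t_2,\dots]]$ of quasisymmetric functions. We write $\{M_I\}$ for the basis dual to the monomials $Z_I=Z_{i_1}\cdots Z_{i_r}$. The power sums $M_n=\sum_it_i^n$ form a basis of the primitives of $\QSym$, and $M_n^p=M_{pn}$.

\begin{lemma}\label{lemma:AH}
For each $j\geq1$ prime to $p$, there are elements $E_{j,n}\in\NSym$ of weight $n\geq0$ with $E_{j,0}=1$ and $\Delta E_{j,n}=\sum_{a+b=n}E_{j,a}\otimes E_{j,b}$, such that for $n\geq1$,
\[
E_{j,n}\equiv\begin{cases}Z_n&\text{if }n\in jp^{\N},\\0&\text{otherwise}\end{cases}
\qquad\text{modulo decomposables.}
\]
\end{lemma}

\begin{proof}
The connected commutative Hopf algebra $\QSym$ has no nonzero nilpotents. By Borel's theorem \cite[\S7]{MM}, it is therefore a polynomial ring, as noted for instance in \cite{Ku}.

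Let $Z(t)=\sum Z_nt^n$. The coefficient $\Psi_n$ of $t^n$ in $Z(t)^{-1}\,tZ'(t)$ is primitive and congruent to $nZ_n$ modulo decomposables. So $\Psi_n$ annihilates the decomposables of $\QSym$, while $\langle M_n,\Psi_n\rangle=n$. Hence the $M_n$ with $p\nmid n$ are indecomposable, and they can be included in a set of polynomial generators.

Choose a ring homomorphism $\chi\colon\QSym\to\F_p$ which sends $M_j$ to $1$ and the other generators to $0$. Since $M_{pn}=M_n^p$, we have $\chi(M_n)=1$ for $n\in jp^{\N}$ and $\chi(M_n)=0$ for all other $n\geq1$. Put $E_{j,n}=\sum_I\chi(M_I)Z_I$, summed over the monomials of weight $n$. The coproduct formula is dual to the multiplicativity of $\chi$.
\end{proof}

The operad $\cE$ acts naturally on the normalized cochains of any cosimplicial commutative algebra, through the Eilenberg--Zilber operad; see \cite[\S1]{Ma}. The action on the cochains of a space is a special case. Each operation is a natural multilinear map followed by the multiplication, so it adds weights.

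\begin{prop}\label{prop:gradedcircle}
There is a cosimplicial commutative $\F_p$-algebra $R$, graded by the positive elements of $\Z[1/p]$, with the following properties.
\begin{enumerate}
\item The Frobenius $F\colon R\to R$ is bijective.
\item $H^*(R)$ is concentrated in degree $1$, and it has a basis $\{x_w\mid w\in p^{\Z}\}$ with $x_w$ of weight $w$.
\item $Fx_w=P^0x_w=x_{pw}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R_0$ be the part of positive weight in the cosimplicial cobar construction $\QSym^{\otimes\bullet}$. Its cohomology is the part of positive weight in $\Ext^*_{\NSym}(\F_p,\F_p)$. Since $\NSym$ is free, this is concentrated in degree $1$, with basis $[M_n]$ for $n\geq1$.

Clearly $F[M_n]=[M_{pn}]$. For weight reasons, $P^0[M_n]=c_n[M_{pn}]$ for some $c_n\in\F_p$. The $\F_p$-point $(t_1,t_2,\dots)=(1,0,0,\dots)$ of the group scheme $\Spec\QSym$ defines a homomorphism from $\Z$ to its group of $\F_p$-points. This gives a map from $R_0$ to the cosimplicial ring of $\F_p$-valued cochains on $B\Z$, which sends every $[M_n]$ to the same generator of $H^1(B\Z;\F_p)$. As $P^0$ is the identity there, $c_n=1$.

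By Lemma~\ref{lemma:AH}, the assignment $Z_n\mapsto E_{1,n}$ is a Hopf algebra endomorphism of $\NSym$. Its dual induces a weight-preserving endomorphism $\phi$ of $R_0$, which fixes $[M_n]$ if $n$ is a power of $p$ and annihilates it otherwise. Define
\[
R=\colim\bigl(R_0\xrightarrow{F\phi}R_0\xrightarrow{F\phi}R_0\to\cdots\bigr),
\]
where the weights in the $a$th term are divided by $p^a$. The commuting maps $F$ and $\phi$ induce endomorphisms of $R$ whose composite is bijective, which proves (1). Let $x_{p^{b-a}}$ be the image of $[M_{p^b}]$ from the $a$th term. Then (2) and (3) follow from the computations above.
\end{proof}

\section{The suspension of a \texorpdfstring{$p$}{p}-polar space}\label{sec:suspension}

The link between the last two sections is that $\F_p[\cL]\otimes\Lambda$ is the operad of operations on $H^*(R)$ which respect the weights and the Frobenius.

\begin{proof}[Proof of Thm.~\ref{thm:operad}]
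Let $\cV$ be the category of cochain complexes over $\F_p$, graded by the positive elements of $\Z[1/p]$ and equipped with an automorphism $F$ which multiplies weights by $p$. On tensor products, weights add and $F$ acts diagonally. For $M,M'\in\cV$, let $\Hom_{\cV}(M,M')$ be the complex of weight-preserving, $F$-equivariant maps. Let $\End_M$ be the operad with $\End_M(n)=\Hom_{\cV}(M^{\otimes n},M)$.

Let $N\in\cV$ be the normalized cochain complex of $R$, and let $H=H^*(R)$. Since $F$ is a ring automorphism of $R$, the action of $\cE$ is a map $\cE\to\End_N$.

\medskip
\noindent\emph{Step 1: transfer to $H$.} The group $p^{\Z}$ acts freely on the set of weights. An object of $\cV$ is therefore the same as a family of complexes, one for each orbit. It follows that there is an inclusion $i\colon H\to N$ in $\cV$ which induces the identity in cohomology and has a contractible complement. Define an operad $\mathcal O$ by the pullback squares
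\[
\begin{tikzcd}
\mathcal O(n)\ar[r]\ar[d] & \End_N(n)\ar[d,"(i^{\otimes n})^*"]\\
\End_H(n)\ar[r,"i_*"] & \Hom_{\cV}(H^{\otimes n},N).
\end{tikzcd}
\]
The bottom map is a quasi-isomorphism and the right-hand map is a surjective quasi-isomorphism. Hence both projections from $\mathcal O$ are quasi-isomorphisms.

In the model category of operads \cite{Hi}, $\cE$ is cofibrant and every object is fibrant. So there is a map $\cE\to\mathcal O$ whose composite to $\End_N$ is homotopic to the given action. Let $\theta\colon\cE\to\End_H$ be the other composite. Homotopic actions are $\Sigma_p$-equivariantly chain homotopic in arity $p$, so they define the same Steenrod operations. Since $i$ is an algebra map for the new actions, we still have $P^0x_w=x_{pw}$ in the $\cE$-algebra $(H,\theta)$.

\medskip
\noindent\emph{Step 2: the operad $\End_H$.} Write $H=W\otimes\F_p[-1]$, where $W\in\cV$ lies in degree $0$ and has basis $\{y_w\mid w\in p^{\Z}\}$ with $Fy_w=y_{pw}$. Then $\End_H=\End_W\otimes\Lambda$. An element of $\End_W(n)$ is the same as a linear map from the weight-$1$ part of $W^{\otimes n}$ to $\F_py_1$. That part has a basis indexed by $\cL(n)$, which is finite by Lemma~\ref{lemma:L}. So $\End_W(n)$ has a basis $\{e_w\mid w\in\cL(n)\}$, where
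\[
e_w(y_{cw_1}\otimes\cdots\otimes y_{cw_n})=y_c\qquad(c\in p^{\Z})
\]
and $e_w$ vanishes on all other basis tensors. Evaluating on basis tensors shows that $e_w\circ_ie_v=e_{w\circ_iv}$ and that the symmetric group permutes the $e_w$ as it permutes $\cL(n)$. Thus
\[
\End_H\cong\F_p[\cL]\otimes\Lambda,
\]
and $\theta$ has the required target.

\medskip
\noindent\emph{Step 3: the circle.} Let $S$ be $k[-1]$ with the action $\bar\theta$, and let $x$ be its standard generator. Since $\cL(p)=\{\mu\}$, we have $\theta(e)=\mu\otimes\bar\theta(e)$ for $e\in\cE(p)$. The equation $P^0x_{1/p}=x_1$ in $H$ therefore says that $P^0x=x$ in $S$. By Lemma~\ref{lemma:circle}, $S\simeq C^*(S^1)$.
\end{proof}

We keep the notation $S$ and $x$. Choose a quasi-isomorphism $\delta\colon\cE\to\cE\otimes\cE$ over the commutative operad; restriction along $\delta$ gives the usual tensor product of $E_\infty$ algebras.

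\begin{defn}
For a homotopy $p$-polar algebra $A$, let $\tilde\Omega A$ be the complex $A\otimes_kk[-1]$, on which $\cE$ acts through
\[
\cE\xrightarrow{\ \delta\ }\cE\otimes\cE\xrightarrow{1\otimes\theta}(\cE\otimes\F_p[\cL])\otimes\Lambda.
\]
\end{defn}

This construction preserves quasi-isomorphisms, so it defines a functor $\tilde\Omega\colon\Pol\to\Alg$. If $B$ is an $\cE$-algebra, the action on $\tilde\Omega\pol B$ only involves $\bar\theta$. Hence
\begin{equation}\label{eq:factor}
\tilde\Omega\pol B=B\otimes S\simeq B\otimes C^*(S^1),
\end{equation}
naturally in $B$.

For arbitrary $A$, the structure map of $\tilde\Omega A$ in arity $p$ is the composite
\[
D_p(A\otimes S)\to D_pA\otimes D_pS\to A\otimes S,
\]
again because $\cL(p)$ is a point. We have $P^0x=x$, and all other operations vanish on $x$ for degree reasons. The external Cartan formula \cite[\S2]{May} thus gives
\begin{equation}\label{eq:steenrod}
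P^s(a\otimes x)=P^sa\otimes x\qquad(a\in H^*(A)),
\end{equation}
and likewise for $\beta P^s$.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Let $Q\in\cP$ and $A=C^*(Q)$. The cohomology of $\tilde\Omega A$ vanishes in degrees $\leq1$ and is finite-dimensional in each degree. By \eqref{eq:steenrod}, it is spanned by fixed points of $P^0$. So Thm.~\ref{thm:mandell}(3) provides a functor $\tilde\Sigma$ to simply connected $p$-complete spaces, with a natural equivalence $C^*(\tilde\Sigma Q)\simeq\tilde\Omega C^*(Q)$.

For $X\in\cS$, formula \eqref{eq:factor} and the K\"unneth theorem give natural equivalences in $\Alg$,
\[
C^*(\tilde\Sigma\pol X)\simeq C^*(X)\otimes C^*(S^1)\simeq C^*(\Sigma X)\simeq C^*((\Sigma X)^\wedge_p).
\]
By Thm.~\ref{thm:mandell}(3), they come from a natural equivalence $\tilde\Sigma\pol X\simeq(\Sigma X)^\wedge_p$.

Taking fixed points of $P^0$ and using \eqref{eq:steenrod}, we obtain $\tilde H^*(\tilde\Sigma Q;\F_p)\cong\Sigma H^*(Q;\F_p)$, compatibly with Steenrod operations. The operations $P^s$ with $s<0$ vanish on the cohomology of a space, and hence on $H^*(A)$. Lemma~\ref{lemma:cohomology}(1) now shows that $P^0$ commutes with $\mu$. So $H^*(Q;\F_p)$ is closed under $\mu$, and it is a graded $p$-polar algebra by Lemma~\ref{lemma:cohomology}(2).
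\end{proof}

The algebra underlying a connected abelian Hopf algebra is free over a $p$-polar algebra \cite[\S6]{Ba}. Here is the analog for cochains. The functors $\pol$ and $\tilde\Omega$ preserve limits and filtered colimits, since these are computed on underlying complexes. They therefore have left adjoints, which we call $\hull$ and $\tilde B$.

\begin{corollary}
For simply connected $Y\in\cS$, there is a natural equivalence $C^*(\Omega Y)\simeq\hull(\tilde BC^*(Y))$.
\end{corollary}

\begin{proof}
By \eqref{eq:factor}, $\tilde\Omega\circ\pol$ is the loop functor of $\Alg$. Hence $\hull\circ\tilde B$ is the suspension functor of $\Alg$. Apply Thm.~\ref{thm:mandell}(2) to the path fibration of $Y$.
\end{proof}

\begin{remark}
The interchange law cannot be dropped from Thm.~\ref{thm:operad}. Suppose that the theorem held with $\cL$ replaced by the free operad $\mathcal F$ on a symmetric $p$-ary operation. By \eqref{eq:steenrod}, the Adem relations would then hold for every algebra over $\cE\otimes\F_p[\mathcal F]$. But the free such algebra on a class $a$ of degree $2$ has $D_pD_p(ka)$ as a summand. There $P^0P^1a\neq0$, and the nonzero classes $P^sP^ta$ are linearly independent.
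\end{remark}

\section{Examples}\label{sec:examples}

All our examples come from the following construction.

\begin{lemma}\label{lemma:graded}
Let $G$ be a $\Z[1/p]$-module and $B=\bigoplus_{g\in G}B_g$ a $G$-graded $\cE$-algebra over $k$. Let $\tau$ be an automorphism of the $\cE$-algebra $B$ with $\tau(B_g)=B_{pg}$. Then each $B_g$ is a homotopy $p$-polar algebra via
\[
(e\otimes w)(b_1,\dots,b_n)=e(\tau^{a_1}b_1,\dots,\tau^{a_n}b_n),\qquad w=(p^{a_1},\dots,p^{a_n}).
\]
Its Steenrod operations are $\tau^{-1}P^s$ and $\tau^{-1}\beta P^s$.
\end{lemma}

\begin{proof}
The right-hand side has degree $(\sum w_i)g=g$. The formula is equivariant, and it respects composition because $\tau$ commutes with the action of $\cE$. For $w=\mu$, it reads $\tau^{-1}e(b_1,\dots,b_p)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:examples}(1)]
The group $\F_p^\times\subset\Z_p^\times$ acts on $K(\Z_p,2)$, and its eigenspaces grade $B=C^*(K(\Z_p,2))$ by $G=\Z/(p-1)$. Apply Lemma~\ref{lemma:graded} with $\tau=1$. The cohomology of $B_i$ is spanned by the positive powers $y^j$ of the generator $y$ with $j\equiv i\pmod{p-1}$. So $B_i=C^*(Q_i)$ for a $p$-polar space $Q_i$.

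The inclusion $B_i\to\pol B$ defines a map $\pol\CP^\infty\to Q_i$, and thus a map $(\Sigma^\infty\CP^\infty)^\wedge_p\to\Sigma^\infty Q_i$. Since $H^*(P_i;\F_p)$ is spanned by the same powers of $y$, the restriction of this map to $P_i$ is an isomorphism in mod-$p$ cohomology. Both spectra are $p$-complete and connective, so it is an equivalence.
\end{proof}

\begin{corollary}\label{cor:realization}
Let $R'$ be a cosimplicial commutative $\F_p$-algebra graded by nonnegative integral weights, let $n\geq1$, and let
\[
K=\colim\bigl(H^*(R')_n\xrightarrow{F}H^*(R')_{pn}\xrightarrow{F}H^*(R')_{p^2n}\to\cdots\bigr).
\]
If $K^0=0$ and $K$ is finite in each degree, then $K$ is the cohomology of a $p$-polar space. In particular, $\Sigma K$ is the reduced mod-$p$ cohomology of a simply connected space, with Steenrod operations given by $F^{-1}P^s$ and $F^{-1}\beta P^s$.
\end{corollary}

\begin{proof}
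Apply Lemma~\ref{lemma:graded} to the normalized cochains of $(\colim_FR')\otimes_{\F_p}k$, with $G=\Z[1/p]$, $\tau=F\otimes1$ and $g=n$. On the cohomology of a cosimplicial commutative $\F_p$-algebra, $P^0$ is induced by $F$ \cite{Pr}. So the fixed points of $\tau^{-1}P^0$ in $K\otimes k$ are exactly $K$. Now use Thm.~\ref{thm:main}.
\end{proof}

\begin{example}
Let $p=2$ and let $R'$ be the cobar construction on $\F_2[t]$, with $t$ primitive of weight $1$. Then $\colim_FH^*(R')=\F_2[z_i\mid i\in\Z]$, where $z_i$ has degree $1$ and weight $2^i$, and $Fz_i=z_{i+1}$. For $n=1$, the module $K$ is finite in each degree by Lemma~\ref{lemma:L}. It is Carlsson's module $K(1)$, whose product $a*b=F^{-1}(ab)$ is a basic example of a level algebra \cite{Ik}. For $z=z_0$, we have
\[
(z*z)*(z*z)=z_{-2}^4\neq z_{-1}z_{-2}z_{-3}^2=z*(z*(z*z)).
\]
So there are $2$-polar spaces with nonassociative cohomology. These are not of the form $\pol X$.
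\end{example}

\begin{proof}[Proof of Thm.~\ref{thm:examples}(2)]
For odd $p$, let $\Gamma=\Gamma_0=\Z/2$. For $p=2$, let $\Gamma=\Sigma_3$ and $\Gamma_0=\Z/3$. Let $T=\langle\tau\rangle$ be a complement to $\Gamma_0$ in $\Gamma$. In both cases, $|\Gamma_0|$ is prime to $p$, and $\tau$ acts on $\Gamma_0$ as the $p$th power map.

Fix a nontrivial character $\psi\colon\Gamma_0\to k^\times$. For any pointed $\Gamma$-space $Y$, Lemma~\ref{lemma:graded} makes the $\psi$-eigenspace $A(Y)$ of $C^*(Y)$ a homotopy $p$-polar algebra. Restriction to the summand at the identity coset gives an equivalence
\[
A((\Gamma/T)_+\wedge X)\simeq\pol C^*(X),
\]
because $\tau$ fixes this summand and $\Gamma_0$ permutes the summands simply transitively.

Let $Y$ be the $p$-localization of $(\Gamma/T)_+\wedge W$. Every $\Gamma_0$-invariant class in $\pi_rY$ is represented by a $\Gamma$-map $(\Gamma/\Gamma_0)_+\wedge S^r\to Y$. Coning off all these maps and localizing at $p$ does not change $A(Y)$ up to quasi-isomorphism, since $\Gamma_0$ acts trivially on their sources. Repeating this countably often, we obtain a map $Y\to Y'$ which induces an equivalence on $A$, where $Y'$ is simply connected and $p$-local with $(\pi_*Y')^{\Gamma_0}=0$.

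We claim that the $\Gamma$-map $(\Gamma/T)_+\wedge S^m\to Y'$ induced by $f$ is null. For odd $p$, the generator of $\Gamma_0$ acts on $\pi_*Y'$ as $-1$. Every Whitehead product is then invariant and hence zero. As $T$ is trivial, this proves the claim.

For $p=2$, extend scalars to $\Z_{(2)}[\zeta_3]$. Then $\pi_*Y'$ becomes a $\Z/3$-graded Lie algebra whose component of degree $0$ vanishes. Let $u,v,w$ be homogeneous for this grading.
\begin{itemize}
\item If $u$ and $v$ have different degrees, then $[u,v]=0$.
\item If all three have the same degree, then $[[u,v],w]$ has degree $0$ and vanishes.
\item Otherwise $[u,w]=[v,w]=0$, and $[[u,v],w]=0$ by the Jacobi identity.
\end{itemize}
So $f$ becomes zero in $\pi_mY'$. If $\omega$ generates $\Gamma_0$, then $-\omega-\tau\omega\tau^{-1}=1$ on $\pi_*Y'$. The identity of $\pi_*Y'$ is thus a norm for $T$, and $H^s(T;\pi_*Y')=0$ for $s>0$. It follows that $\pi_m((Y')^{hT})$ injects into $\pi_mY'$, which proves the claim.

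Consequently, both $(\Gamma/T)_+\wedge(W\cup_fe^{m+1})$ and $(\Gamma/T)_+\wedge(W\vee S^{m+1})$ map to $Y'\vee((\Gamma/T)_+\wedge S^{m+1})$ by maps which induce equivalences on $A$.
\end{proof}

For instance, $S^2\times S^2$ and $S^2\vee S^2\vee S^4$ have the same $p$-polar space for odd $p$. For $p=2$, the same is true of $(S^2\vee S^2\vee S^2)\cup_{[[\iota_1,\iota_2],\iota_3]}e^5$ and $S^2\vee S^2\vee S^2\vee S^5$. The $p$-completions are distinguished by a cup product in the first case and by a triple Massey product in the second.

\section{The cohomology of \texorpdfstring{$\Omega\Sigma X$}{loop suspensions}}\label{sec:hopf}

In this section, all objects are graded $\F_p$-vector spaces of finite type. An \emph{algebra} is unital, connected and graded commutative. A \emph{Hopf algebra} is such an algebra with a coproduct that need not be cocommutative. A \emph{polar algebra} is a graded $p$-polar algebra concentrated in positive degrees, and $\pol A$ is the polar algebra underlying the augmentation ideal of $A$.

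The letter $j$ runs through the positive integers prime to $p$. We put $U_{(j)}=\bigoplus_iU_{jp^i}$, so that every polar algebra $U$ is the product of the $U_{(j)}$. By Lemma~\ref{lemma:L}, if a monomial and all its factors have degrees in $jp^{\N}$, then it is up to sign an iterated polar product of its factors.

The proof of the next proposition uses natural idempotents built by convolution. For tensor algebras, this method is due to Selick and Wu \cite{SW}; see also \cite{LLW}.

\begin{prop}\label{prop:V}
There is a functor $V$ from Hopf algebras to polar algebras with a bijection
\[
\Hom_{\mathrm{alg}}(B,A)\cong\Hom_{\mathrm{polar}}(VB,\pol A),
\]
natural in the Hopf algebra $B$ and the algebra $A$.
\end{prop}

\begin{proof}
Let $\rho$ be the ring map from $\NSym$ to the convolution algebra of degree-preserving linear endomorphisms of $B$ which sends $Z_n$ to the projection onto $B_n$. We have
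\[
\rho(z)(ab)=\sum\rho(z')(a)\,\rho(z'')(b),\qquad\text{where }\Delta z=\sum z'\otimes z''.
\]
Indeed, this is clear for $z=Z_n$, and the set of $z$ for which it holds is closed under products because $B$ is graded commutative. If $z$ has weight $n$, then $\rho(z)$ vanishes outside degree $n$.

By Lemma~\ref{lemma:AH}, it follows that $\phi_j=\sum_n\rho(E_{j,n})$ is an algebra endomorphism of $B$, natural in $B$. On indecomposables, it is the projection onto the degrees in $jp^{\N}$. Since each $B_n$ is a finite set, the powers $\phi_j^{m!}$ stabilize in each degree as $m\to\infty$. Their limit is a natural idempotent algebra endomorphism $\epsilon_j$. Its image $B^j$ is a retract of $B$, and the indecomposables of $B^j$ are those of $B$ in degrees $jp^{\N}$.

By Borel's theorem \cite[\S7]{MM}, the algebra $B$ is a tensor product of monogenic algebras, each of them free graded commutative or truncated at a power of $p$. Let $C^j$ be the tensor product of the factors whose generator has degree in $jp^{\N}$. The maps $\epsilon_j\colon C^j\to B^j$ and the multiplication $\bigotimes_jB^j\to B$ are surjective on indecomposables, and hence surjective. Comparing dimensions in
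\[
B\cong\bigotimes_jC^j\longrightarrow\bigotimes_jB^j\longrightarrow B
\]
shows that they are all isomorphisms. Thus $B$ is naturally the coproduct of the algebras $B^j$, and each $B^j$ has a presentation with generators $b$ of degrees in $jp^{\N}$ and relations of the form $b^{p^r}=0$.

Define $VB=\prod_j(B^j)_{(j)}$. It remains to show that every map of polar algebras $f\colon(B^j)_{(j)}\to\pol A$ extends uniquely to an algebra map $B^j\to A$. Since $f(b)^{p^r}=f(b^{p^r})$, there is a unique algebra map which agrees with $f$ on the generators. It agrees with $f$ on all of $(B^j)_{(j)}$, which is spanned by iterated polar products of generators.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:hopf}]
For every algebra $A$, the functor $B\mapsto\Hom_{\mathrm{alg}}(B,A)$ on Hopf algebras is represented by the quasi-shuffle algebra $J^\vee(A)$, and there is a natural isomorphism $H^*(\Omega\Sigma X;\F_p)\cong J^\vee(H^*(X;\F_p))$ \cite[\S1]{Ku}. By Prop.~\ref{prop:V}, the functor
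\[
h_U\colon B\mapsto\Hom_{\mathrm{polar}}(VB,U)
\]
is represented by $J^\vee(A)$ when $U=\pol A$.

Now let $U$ be any polar algebra, and let $A^j$ be the universal algebra receiving a polar map from $U_{(j)}$. The map $U_{(j)}\to(A^j)_{(j)}$ is injective by \cite[\S2]{Ba} and surjective by Lemma~\ref{lemma:L}. So $U$ is a retract of $\pol A$, where $A$ is the algebra whose augmentation ideal is the product of those of the $A^j$. Idempotents split in the category of Hopf algebras, so $h_U$ is representable as well.

By Yoneda's lemma, the representing objects form a functor $\tilde J$ from polar algebras to Hopf algebras, and $\tilde J\circ\pol\cong J^\vee$.
\end{proof}

\end{document}
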